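# Renormalisation Group Invariants of the Two-Higgs Doublet Model: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine all relations among the 14 parameters of the two-Higgs doublet potential that the Renormalisation Group (RG) preserves for arbitrary gauge couplings. Neither a symmetry nor a functional form is assumed. A relation that is stable through two loops turns out to be stable to all orders, and it is built from 36 types of linear subspaces fixed by the symmetry of the quartic couplings. One loop suffices except in the softly broken CP2 model, which has two accidental non-linear invariants at that order. We then include three generations of massive quarks. We prove that the relations $m_{11}^2+m_{22}^2=0$, $\lambda_1=\lambda_2$, $\lambda_6=-\lambda_7$ are stable if and only if $\lambda_{5,6,7}$ vanish in some basis and the quark couplings belong to one of two explicit families.

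KEYWORDS: renormalisation group invariants, two-Higgs doublet model, spurion formalism, Yukawa textures.

## 1 Introduction

In Quantum Field Theory, a symmetry forces relations among parameters, and these relations survive renormalisation. Much less is known in the opposite direction. The issue became concrete when Ferreira, Grzadkowski, Ogreid and Osland [1] found that

$$m_{11}^2+m_{22}^2=0,\qquad \lambda_1=\lambda_2,\qquad \lambda_6=-\lambda_7 \tag{1.1}$$

is RG stable in the Two-Higgs Doublet Model (2HDM), although none of the six symmetries of its potential [2] implies it. Several interpretations and further stable relations followed [3–7].

Pilaftsis [8] derived (1.1) to all orders from spurion charges, allowing for two generations of quarks with CP2-symmetric Yukawa couplings. Chacko and Mukherjee [9] gave a basis-covariant argument and showed that any symmetry with no invariant Higgs-family triplet protects (1.1). These are sufficient conditions. Whether a stable relation *must* come from a symmetry is asked in [8], and the lack of such a converse is stressed in [10]. The classifications of Yukawa sectors in [11, 12] likewise start from an assumed symmetry, so they cannot exclude accidental cancellations.

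In this paper we prove two converses. The first lists every stable relation among the parameters of the 2HDM potential. The second lists every three-generation quark sector with non-zero masses that is compatible with (1.1). Only two families survive. One is the generalised CP model of Ferreira and Silva [11], and the other has an $S_3$ symmetry of the kind studied in [12, 13]. What is new is that there are no others.

Our method treats the gauge couplings as freely adjustable and takes commutators of the resulting pieces of the $\beta$-functions. This idea comes from geometric control theory [14]. The only perturbative inputs are the known one- and two-loop $\overline{\rm MS}$ $\beta$-functions [15–18].

The paper is organised as follows. Section 2 defines stable relations and sets up the spurion formalism. Section 3 gives the classification for the scalar potential. Section 4 treats the quark sector and draws consequences for flavour and for the gauge hierarchy problem. Section 5 contains our conclusions.

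## 2 Stable Relations and Spurion Symmetries

### 2.1 Stable Relations

By a *relation* we mean any closed subset $X$ of the space of scalar and Yukawa parameters. It does not involve the gauge couplings. We write the RG equations as ${\rm d}p/{\rm d}\ln\mu=\sum_\ell\beta^{(\ell)}/(16\pi^2)^\ell$. We call $X$ *stable through $\ell$ loops* if each truncation of this flow at order $\le\ell$ preserves $X$, in both directions and for all values of the gauge couplings.

A smooth vector field $Y$ will be called *tangent* if its flow preserves $X$ in both directions. By Nagumo's theorem [19], this holds if and only if ${\rm dist}(p+sY(p),X)=o(s)$ as $s\to0$, for every $p\in X$. Three rules follow.

* **(R1)** Linear combinations and commutators of tangent fields are tangent, since compositions of their flows give curves in $X$ with these velocities.
* **(R2)** A smooth field that agrees at each point of $X$ with some tangent field is tangent. In particular, we may multiply by functions.
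* **(R3)** If a polynomial family of fields is tangent for all values of its parameters, each coefficient is tangent. In particular, if rescaling some variables preserves $X$, each homogeneous part of a polynomial tangent field is tangent.

Hence, for a stable relation, the coefficient of each monomial in the gauge couplings is tangent at each loop order considered. We write $\equiv$ for equality up to function multiples of fields already known to be tangent.

### 2.2 Spurion Symmetries

In the conventions of [8], the potential is

$$\begin{aligned}V={}&m_{11}^2\phi_1^\dagger\phi_1+m_{22}^2\phi_2^\dagger\phi_2+\lambda_1(\phi_1^\dagger\phi_1)^2+\lambda_2(\phi_2^\dagger\phi_2)^2+\lambda_3(\phi_1^\dagger\phi_1)(\phi_2^\dagger\phi_2)+\lambda_4|\phi_1^\dagger\phi_2|^2\\&+\Big[\Big(m_{12}^2+\tfrac12\lambda_5\phi_1^\dagger\phi_2+\lambda_6\phi_1^\dagger\phi_1+\lambda_7\phi_2^\dagger\phi_2\Big)\phi_1^\dagger\phi_2+{\rm H.c.}\Big].\end{aligned}\tag{2.1}$$

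With the bilinears $r_0=\phi_i^\dagger\phi_i$ and $\mathbf r=\phi_i^\dagger\boldsymbol\sigma_{ij}\phi_j$, this becomes

$$V=M_0r_0+\mathbf M\cdot\mathbf r+\lambda_0r_0^2+2r_0\,\mathbf a\cdot\mathbf r+\mathbf r\cdot\Lambda\mathbf r ,\tag{2.2}$$

where $M_0=\frac12(m_{11}^2+m_{22}^2)$, $\lambda_0=\frac14(\lambda_1+\lambda_2+\lambda_3)$ and, with $\lambda_\pm=\lambda_6\pm\lambda_7$,

$$\mathbf M=\begin{pmatrix}{\rm Re}\,m_{12}^2\\-{\rm Im}\,m_{12}^2\\ \frac12(m_{11}^2-m_{22}^2)\end{pmatrix},\quad \mathbf a=\frac14\begin{pmatrix}{\rm Re}\lambda_+\\-{\rm Im}\lambda_+\\ \lambda_1-\lambda_2\end{pmatrix},\quad \Lambda=\frac14\begin{pmatrix}\lambda_4+{\rm Re}\lambda_5&-{\rm Im}\lambda_5&{\rm Re}\lambda_-\\-{\rm Im}\lambda_5&\lambda_4-{\rm Re}\lambda_5&-{\rm Im}\lambda_-\\{\rm Re}\lambda_-&-{\rm Im}\lambda_-&\lambda_1+\lambda_2-\lambda_3\end{pmatrix}.$$

Thus (1.1) reads $M_0=0$, $\mathbf a=0$. Changes of Higgs basis and CP act on $\mathbf r$ as the group O(3). Until Section 4, the Yukawa couplings are zero.

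For a point $p$ of parameter space, let $H\subset{\rm O}(3)$ be the symmetry group of its quartic couplings. We define a linear subspace $\Sigma(p)$ as follows. Its quartic couplings are all the $H$-invariant ones. Its masses are the images of $(M_0,\mathbf M)$ under all linear maps that commute with $H$. Note that $q\in\Sigma(p)$ implies $\Sigma(q)\subset\Sigma(p)$.

Call a field *covariant* if it is O(3)-covariant, its quartic components do not depend on the masses, and its mass components are linear in them. Its value at $p$ then lies in $\Sigma(p)$. Every $\beta^{(\ell)}$ is covariant, so

$$\beta^{(\ell)}(p)\in\Sigma(p)\qquad\text{for all }\ell.\tag{2.3}$$

This is the spurion argument of [8, 9]; see also [15].

To make $\Sigma(p)$ explicit, put $\mathbf a_n=\Lambda^n\mathbf a$, and let $K$ be the span of the $\mathbf a_n$. Let $\Pi_j$ project onto the eigenspaces of $\Lambda$ within $K^\perp$. The group $H$ fixes $K$ pointwise and is the product of the orthogonal groups of these eigenspaces. Therefore $\Sigma(p)$ allows:

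* any $\lambda_0$, and any $\mathbf a$ in $K$;
* any $\Lambda$ that is a symmetric matrix on $K$ plus a combination of the $\Pi_j$;
* independent real multiples of the mass blocks $\Pi_j\mathbf M$;
* any value of the singlet block $(M_0,\mathbf M|_K)$, unless this block vanishes at $p$, in which case it stays zero.

Table 1 lists the resulting 36 types.

| Class | $\dim K$ | Quartic couplings | Singlet block | Other blocks | Types |
|---|---|---|---|---|---|
| none | 3 | arbitrary | $(M_0,\mathbf M)$ | none | 2 |
| CP1 | 2 | $\lambda_{5,6,7}$ real | $(M_0,M_1,M_3)$ | $M_2$ | 4 |
| $\mathbb Z_2$ | 1 | $\lambda_5$ real, $\lambda_{6,7}=0$ | $(M_0,M_3)$ | $M_1$; $M_2$ | 6 |
| U(1) | 1 | $\lambda_{5,6,7}=0$ | $(M_0,M_3)$ | $m_{12}^2$ of fixed phase | 4 |
| CP2 | 0 | as $\mathbb Z_2$, with $\lambda_1=\lambda_2$ | $M_0$ | $M_1$; $M_2$; $M_3$ | 8 |
| CP3 | 0 | as U(1), with $\lambda_1=\lambda_2$ | $M_0$ | $M_3$; $m_{12}^2$ of fixed phase | 8 |
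| SO(3) | 0 | as CP3, with $\lambda_3+\lambda_4=2\lambda_1$ | $M_0$ | $\mathbf M$ of fixed direction | 4 |

*Table 1: The subspaces $\Sigma(p)$. Each mass block is either present or zero. The last column counts these choices up to a change of basis.*

## 3 RG Invariants of the Scalar Potential

Our first aim is to show that (2.3) is the only source of stable relations.

> **(I)** *For a relation $X$ among the parameters of (2.1), the following are equivalent: (a) $X$ is stable through two loops; (b) for every $p\in X$, the set $X$ contains a neighbourhood of $p$ in $\Sigma(p)$; (c) $X$ is stable to all orders.*

In particular, a relation given by polynomial or analytic equations is stable exactly when it is a union of subspaces from Table 1.

By (2.3) and Nagumo's theorem, (b) implies (c), which implies (a). We therefore assume (a) and construct covariant tangent fields that span $\Sigma(p)$ at each $p\in X$. Their flows stay in both $X$ and $\Sigma(p)$. By the inverse function theorem, compositions of these flows fill a neighbourhood of $p$ in $\Sigma(p)$, which gives (b).

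### 3.1 One-loop Constraints

With $\hat g^2=9g^2+3g'^2$, the one-loop $\beta$-functions [15, 16] read

$$\begin{aligned}
\beta_{\lambda_0}&=(32\lambda_0+8\,{\rm Tr}\Lambda-\hat g^2)\lambda_0+48\,\mathbf a^2+8\,{\rm Tr}\Lambda^2+\tfrac38(3g^4+g'^4),\\
\beta_{\mathbf a}&=(48\lambda_0-\hat g^2)\,\mathbf a+48\,\Lambda\mathbf a,\\
\beta_\Lambda&=(24\lambda_0-8\,{\rm Tr}\Lambda-\hat g^2)\Lambda+32\Lambda^2+48\,\mathbf a\mathbf a^{\sf T}+\tfrac34g^2g'^2\,\mathbb 1,\\
\beta_{M_0}&=(20\lambda_0+4\,{\rm Tr}\Lambda-\tfrac12\hat g^2)M_0+24\,\mathbf a\cdot\mathbf M,\\
\beta_{\mathbf M}&=(4\lambda_0-4\,{\rm Tr}\Lambda-\tfrac12\hat g^2)\mathbf M+24\,\Lambda\mathbf M+24M_0\,\mathbf a .
\end{aligned}\tag{3.1}$$

We write $\mathbf v\cdot\partial_{\mathbf a}$ for the field $\delta\mathbf a=\mathbf v$, and similarly for the other variables. The fields $N_a,N_\Lambda,N_0,N_M$ generate rescalings of $\mathbf a,\Lambda,M_0,\mathbf M$.

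By (R3), the terms in $g^4$ and $g^2g'^2$ show that the shifts $T_0=\partial_{\lambda_0}$ and $T_1=\mathbb 1\cdot\partial_\Lambda$ are tangent. So is the gaugeless part $B$ of (3.1). The term in $g^2$ and the commutators $[T_0,B]$ and $[T_1,B]$ then give, up to shifts and constant factors,

$$\begin{aligned}\Delta&=2N_a+2N_\Lambda+N_0+N_M,\\ \Delta_0&=12N_a+6N_\Lambda+5N_0+N_M,\\ \Delta_1&=12N_a+10N_\Lambda+3N_0+3N_M .\end{aligned}\tag{3.2}$$

Up to a multiple of $T_0$, we have

$$B=4\lambda_0\Delta_0+2\,{\rm Tr}\Lambda\,(\Delta_0-\Delta_1)+8W+48A_0+24(P_0+\bar P_0),$$

where

$$\begin{gathered}W=6(\Lambda\mathbf a)\cdot\partial_{\mathbf a}+4\Lambda^2\cdot\partial_\Lambda+3(\Lambda\mathbf M)\cdot\partial_{\mathbf M},\qquad A_0=\mathbf a\mathbf a^{\sf T}\cdot\partial_\Lambda,\\ P_n=(\mathbf a_n\cdot\mathbf M)\,\partial_{M_0},\qquad \bar P_n=M_0\,\mathbf a_n\cdot\partial_{\mathbf M}.\end{gathered}\tag{3.3}$$

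Under commutation with $\Delta_0$, the fields $W,A_0,P_0,\bar P_0$ have the distinct eigenvalues $6,18,8,16$. Each of them is therefore tangent.

Since $W(\mathbf a_n)=(4n+6)\mathbf a_{n+1}$, we find

$$\begin{gathered}[W,P_n]=(4n+9)P_{n+1},\qquad [W,\bar P_n]=(4n+3)\bar P_{n+1},\\ [P_n,\bar P_m]=J_{nm}-(\mathbf a_n\cdot\mathbf a_m)N_0,\qquad J_{nm}=(\mathbf a_n\cdot\mathbf M)\,\mathbf a_m\cdot\partial_{\mathbf M}.\end{gathered}\tag{3.4}$$

The field $N_0$ is tangent by (R2). Indeed, where $\mathbf a=0$ it is a combination of the fields (3.2). Where $\mathbf a\cdot\mathbf M\ne0$ it is a multiple of $P_0$, and elsewhere it is a multiple of $[P_0,\bar P_0]$. By (3.2) and (3.4), all four rescalings and all $J_{nm}$ are then tangent.

The fields $N_0,P_n,\bar P_n,J_{nm}$ realise every linear map of the singlet mass block. They span this part of $\Sigma(p)$, which we may ignore from now on.

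For the quartic couplings, put $\mathbf b=\mathbf a_1$, $\mathbf c=\mathbf a_2$ and $\mathbf x\vee\mathbf y=\mathbf x\mathbf y^{\sf T}+\mathbf y\mathbf x^{\sf T}$. Define

$$\begin{aligned}A_1&=(\mathbf a\vee\mathbf b)\cdot\partial_\Lambda,& C_0&=\mathbf a^2\,\mathbf b\cdot\partial_{\mathbf a}-(\mathbf a\vee\mathbf c)\cdot\partial_\Lambda,\\ A_2&=\mathbf b\mathbf b^{\sf T}\cdot\partial_\Lambda,& C_1&=(\mathbf a\cdot\mathbf b)\,\mathbf b\cdot\partial_{\mathbf a}-(\mathbf b\vee\mathbf c)\cdot\partial_\Lambda .\end{aligned}$$

Direct differentiation gives, in this order,

$$\begin{gathered}[A_0,W]\equiv-2A_1,\qquad [A_1,W]\equiv6C_0-4A_2,\\ [A_1,3C_0-2A_2]\equiv\mathbf a^2(3C_0-10A_2),\qquad [A_2,W]\equiv6C_1 .\end{gathered}\tag{3.5}$$

All four fields vanish at $\mathbf a=0$, so (R2) lets us divide by $\mathbf a^2$. Hence all four are tangent. We now go through the possible dimensions of $K$.

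**$\dim K=3$.** The seven fields $T_1,N_a,A_{0,1,2},C_{0,1}$ are independent. Each of them varies $\mathbf a$ and $\mathbf b$ within their common plane, and so fixes its unit normal $\mathbf n$. In contrast, $W(\mathbf n)\cdot\mathbf a=0$ and $W(\mathbf n)\cdot\mathbf b=-10\,\mathbf n\cdot\mathbf c\neq0$. Thus $W(\mathbf n)=\rho\,\mathbf n\times\mathbf a$ with $\rho\ne0$, and

$$[C_0,W](\mathbf n)=C_0(\rho)\,\mathbf n\times\mathbf a+\rho\,\mathbf a^2\,\mathbf n\times\mathbf b .$$

This is independent of $W(\mathbf n)$, so we obtain all nine directions of $(\mathbf a,\Lambda)$.

**$\dim K=2$.** The fields $A_{0,1,2}$ and $T_1$ span the allowed variations of $\Lambda$. Then $N_a$ and $C_0$ span those of $\mathbf a$, and $N_M$ rescales the remaining mass block.

**$\dim K\le1$, with at most two projectors $\Pi_j$.** The fields $N_a,A_0,T_1,N_\Lambda$ span the allowed variations of $(\mathbf a,\Lambda)$. Modulo these, $W$ reduces to $3(\Lambda\mathbf M)\cdot\partial_{\mathbf M}$. Together with $N_M$, it rescales the blocks $\Pi_j\mathbf M$ independently.

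This settles every class of Table 1 except CP2, using one-loop information only.

### 3.2 Accidental Invariants of the CP2 Symmetric 2HDM

Let $\mathbf a=0$ and $\Lambda={\rm diag}(\Lambda_1,\Lambda_2,\Lambda_3)$, with distinct entries. Here one loop does not suffice. By (3.1), the three quantities

$$I_1=M_1^4(\Lambda_2-\Lambda_3)^3,\qquad I_2=M_2^4(\Lambda_3-\Lambda_1)^3,\qquad I_3=M_3^4(\Lambda_1-\Lambda_2)^3\tag{3.6}$$

have the same logarithmic derivative, because $W(\ln I_j)=12\,{\rm Tr}\Lambda$ for each $j$. Their ratios are two one-loop RG invariants, for any gauge couplings. They are not constant on $\Sigma(p)$, so no symmetry protects them.

To see that they are broken at two loops, write $V$ in terms of eight real fields $x_i$, with $r_0=x^2/2$, and denote derivatives by subscripts. Without gauge couplings [17],

$$\beta_V^{(1)}=\tfrac12V_{ij}V_{ij},\qquad \beta_V^{(2)}=-\tfrac12V_{ij}V_{ikl}V_{jkl}+\tfrac1{12}V_{iklm}V_{jklm}\,x_iV_j .\tag{3.7}$$

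Let $S$ be the traceless part of $\Lambda$. At $\mathbf a=0$, covariance and power counting give

$$[T_0,\beta^{(2)}]\equiv c_1S^2\cdot\partial_\Lambda+c_2(S\mathbf M)\cdot\partial_{\mathbf M}.$$

To find the constants, take $V=\lambda_0r_0^2+h+m$, with $h=\mathbf r\cdot S\mathbf r$ and $m=\mathbf M\cdot\mathbf r$. Both $h$ and $m$ are harmonic polynomials. Hence

$$(r_0^2)_{ij}=x^2\delta_{ij}+2x_ix_j,\qquad x_ih_{ikl}=2h_{kl},\qquad (r_0^2)_{ikl}h_{jkl}=8h_{ij}.$$

By CP2 symmetry, $h_{ikl}h_{ikl}\propto r_0$, and the last term of (3.7) is only a rescaling. The relevant terms of $\beta_V^{(2)}$ are therefore

$$-24\lambda_0\cdot\tfrac12h_{ij}h_{ij}-8\lambda_0\,h_{ij}m_{ij}.$$

The two structures here are the one-loop ones, which produce $32S^2$ and $24S\mathbf M$ in (3.1). It follows that

$$[T_0,\beta^{(2)}]\equiv-192\,\big[\,4\Lambda^2\cdot\partial_\Lambda+(\Lambda\mathbf M)\cdot\partial_{\mathbf M}\big]\qquad\text{at }\mathbf a=0.\tag{3.8}$$

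The ratio of the coefficients is $4:1$, whereas in $W$ it is $4:3$. So each of $\Lambda^2\cdot\partial_\Lambda$ and $(\Lambda\mathbf M)\cdot\partial_{\mathbf M}$ agrees with a tangent field where $\mathbf a=0$. Both are covariant, so Section 3.1 gives the same conclusion where $\mathbf a\ne0$. By (R2) they are tangent, and so is their commutator $(\Lambda^2\mathbf M)\cdot\partial_{\mathbf M}$.

Since $\mathbb 1,\Lambda,\Lambda^2$ span the diagonal matrices, we can now vary each $\Lambda_j$ and rescale each $M_j$ independently. This completes the proof of (I).

As an application, the largest stable subset of the hyperplane $m_{11}^2+m_{22}^2=0$ is the set where the singlet block vanishes:

$$M_0=\mathbf M\cdot\mathbf a=\mathbf M\cdot\Lambda\mathbf a=\mathbf M\cdot\Lambda^2\mathbf a=0 .\tag{3.9}$$

Besides the massless theory, it has three branches up to a change of basis. The first is (1.1). The second has $\mathbb Z_2$-symmetric quartics and $m_{11}^2=m_{22}^2=0$. The third has real quartics and ${\rm Im}\,m_{12}^2$ as its only mass. Relations of the last two kinds appear in [4, 6, 7], and (I) shows that the list is complete.

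## 4 RG Invariants with Three Generations of Quarks

We now add the Yukawa interactions

$$-\mathcal L_Y=\bar Q_LD_i\phi_i\,d_R+\bar Q_LU_i\tilde\phi_i\,u_R+\bar L_LE_i\phi_i\,e_R+{\rm H.c.},\tag{4.1}$$

with $3\times3$ matrices $D_i,U_i,E_i$. We call the quarks *massive* if neither $\det(z_1D_1+z_2D_2)$ nor $\det(z_1U_1+z_2U_2)$ vanishes identically. This is necessary for six non-zero tree-level masses.

Let $e_k$ be flavour basis vectors, with $k$ taken modulo 3. Consider the couplings

$$\begin{gathered}\lambda_1=\lambda_2,\qquad\lambda_5=\lambda_6=\lambda_7=0,\\ D_1e_k=x_ke_k,\qquad D_2e_k=x_{-k}\,e_{k+1},\\ U_2e_k=y_ke_k,\qquad U_1e_k=y_{-k}\,{\rm e}^{-i\theta_k}e_{k+1},\end{gathered}\tag{4.2}$$

with $x_k,y_k>0$, and with phases that satisfy

$$\text{(A)}\quad\theta_1=\theta_2\qquad\text{or}\qquad\text{(B)}\quad\theta_1=-\theta_2,\ \ \sin\theta_0=0 .\tag{4.3}$$

Our second aim is the following statement.

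> **(II)** *Quartic and quark Yukawa couplings with massive quarks belong to a relation that is stable through two loops and implies $\mathbf a=0$ if and only if they can be brought to the form (4.2), (4.3) by a change of basis. In that case (1.1) is preserved to all orders, for arbitrary $\mathbf M$.*

Necessity holds for any lepton couplings. For sufficiency, $E_i$ may be taken to vanish or to have the same form as $D_i$.

We first verify sufficiency. With $\omega={\rm e}^{2\pi i/3}$, the couplings (4.2) are invariant under

$$\mathbb Z_3:\qquad\phi_2\to\omega\phi_2,\qquad (Q_k,d_k,u_k)\to(\omega^kQ_k,\ \omega^kd_k,\ \omega^{k+1}u_k).\tag{4.4}$$

General matrices with this symmetry have twelve complex entries, in the same positions as in (4.2). Rephasing the quarks and $\phi_2$ removes all their phases except those of

$$w_k=(U_2)_{kk}\,(U_1)^*_{k+1,k}\,(D_2)_{k+1,k}\,(D_1)^*_{kk},\qquad\arg w_k=\theta_k .\tag{4.5}$$

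The exchange $\phi_1\leftrightarrow\phi_2$, $(Q_k,d_k,u_k)\to(Q_{1-k},d_{-k},u_{-k})$ preserves the moduli in (4.2) and sends $w_k\to w_{-k}^*$. Up to a rephasing, it is a symmetry exactly in case (B). Its product with CP is a symmetry exactly in case (A).

Both transformations reverse $r_3$, while (4.4) rotates $(r_1,r_2)$. No vector is left invariant. The spurion argument of [8, 9] then gives $\beta_{\mathbf a}=0$ and $\beta_{M_0}\propto M_0$ to all orders. Case (A) is the generalised CP model with angle $\pi/3$ [11]. In case (B), the Higgs fields form an $S_3$ doublet.

### 4.1 Tangent Fields in the Yukawa Sector

To prove necessity, let $X$ be stable through two loops, with $\mathbf a=0$ on $X$. The dimensionless couplings run independently of the masses, so we take $X$ to be a closed set of these couplings.

Put $L_d=D_iD_i^\dagger$ and $R_d=D_i^\dagger D_i$, and similarly for $U_i$. Let $\gamma_{ij}={\rm Tr}(3D_i^\dagger D_j+3U_j^\dagger U_i+E_i^\dagger E_j)$. At one loop [16],

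$$\begin{aligned}\beta_{D_i}&=\tfrac12(L_d+L_u)D_i+D_iR_d-2U_jU_i^\dagger D_j+D_j\gamma_{ji}-\hat g_d^2D_i,\\ \beta_V&\supset\Big(\gamma_{ij}\phi_j\frac{\partial V}{\partial\phi_i}+{\rm H.c.}\Big)-6\,{\rm Tr}\big(D_i^\dagger D_j\,\phi_i^\dagger\phi_j\big)^2+\dots\end{aligned}\tag{4.6}$$

The dots are box terms containing $U_i$ or $E_i$. The equation for $U_i$ follows from $D\leftrightarrow U$ and $\gamma\to\gamma^{\sf T}$. The gauge factors are

$$\hat g_u^2=8g_s^2+\tfrac94g^2+\tfrac{17}{12}g'^2,\qquad\hat g_d^2=8g_s^2+\tfrac94g^2+\tfrac5{12}g'^2,\qquad\hat g_e^2=\tfrac94g^2+\tfrac{15}4g'^2.\tag{4.7}$$

We also need the following terms of the general $\beta$-function for the Yukawa matrices $Y^a$ of real scalars [17]:

$$\begin{aligned}\beta^{(1)a}&\supset\tfrac12(Y^bY^{\dagger b}Y^a+Y^aY^{\dagger b}Y^b)+2Y^bY^{\dagger a}Y^b,\\ \beta^{(2)a}&\supset-2V_{abcd}Y^bY^{\dagger c}Y^d+2Y^cY^{\dagger b}Y^a(Y^{\dagger c}Y^b-Y^{\dagger b}Y^c).\end{aligned}\tag{4.8}$$

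There is no other term of order $\lambda Y^3$. Every other term of order $Y^5$ contains a one-loop fermion self-energy or a scalar self-energy.

The shifts $T_0$ and $T_1$ are tangent as before. The commutator $[T_0,\beta^{(1)}]$ now contains $\delta V=4r_0\,\phi_i^\dagger\gamma_{ij}\phi_j$. It must preserve $\mathbf a=0$, so $\gamma\propto\mathbb 1$ on $X$, and the commutator reduces to $24N_\Lambda$.

The three expressions (4.7) are linearly independent. Hence $U$, $D$ and $E$ can be rescaled separately, and each can be sent to zero because $X$ is closed. We set $E=0$. We also conclude that

$${\rm Tr}(D_i^\dagger D_j)\propto\delta_{ij},\qquad{\rm Tr}(U_i^\dagger U_j)\propto\delta_{ij}\qquad\text{on }X.\tag{4.9}$$

By (R3), the gaugeless $\beta$-functions split into tangent parts of definite weight under the rescalings of $D$ and $U$. At one loop, weight $(0,0)$ gives $\Lambda^2\cdot\partial_\Lambda$, and weight $(4,0)$ gives the box shown in (4.6). Weight $(2,0)$ gives $\frac12F_d-2Z_d$, where

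$$F_d:\ \ \delta D_i=L_dD_i+2D_iR_d,\quad\delta U_i=L_dU_i;\qquad\quad Z_d:\ \ \delta U_i=D_jD_i^\dagger U_j .\tag{4.10}$$

At two loops, weight $(2,0)$ contains the $\lambda Y^3$ term and a variation of the quartics of order $\lambda^2\,{\rm Tr}D_i^\dagger D_j$. By (4.9), the latter is a combination of $T_0,T_1,N_\Lambda$ and $\Lambda^2\cdot\partial_\Lambda$. So this part of the $\lambda Y^3$ term is tangent by itself.

Commuting it with $T_0$ replaces $V_{abcd}$ by the O(8)-invariant tensor. Comparing (4.6) with (4.8), we see that the result is proportional to $F_d-Z_d$. Thus $F_d$ and $Z_d$ are separately tangent.

Finally, consider the points of $X$ whose quartic potential is

$$V_\kappa=\kappa\big[(\phi_1^\dagger\phi_1)^2+(\phi_2^\dagger\phi_2)^2\big]=\tfrac12\kappa\,(r_0^2+r_3^2),\qquad\kappa\neq0.\tag{4.11}$$

Each quartic vertex involves a single doublet. The $\lambda Y^3$ term is therefore the Standard Model one, $-12\kappa D_iD_i^\dagger D_i$, which has no mixed up–down contribution [18]. Hence this slice of $X$ is preserved by

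$$G_d:\quad\delta D_i=D_iD_i^\dagger D_i\qquad\text{(no sum)}.\tag{4.12}$$

The fields $F_u,Z_u,G_u$ are obtained by exchanging $D$ and $U$.

### 4.2 A Single Quark Sector

**The determinant.** Let $f(z)=\det(z_1D_1+z_2D_2)\not\equiv0$, and set $U=0$ for the moment. We use a norm-minimisation argument of the Kempf–Ness type [20]. With $\tau=\frac13{\rm Tr}R_d$, the tangent field

$$\hat F:\quad\delta D_i=(L_d-\tau)D_i+2D_i(R_d-\tau)$$

leaves $f$ unchanged and gives

$$\delta\,{\rm Tr}R_d=2\,{\rm Tr}(L_d-\tau)^2+4\,{\rm Tr}(R_d-\tau)^2 .$$

The closure of a trajectory is invariant, and ${\rm Tr}R_d$ attains a minimum on it. At the minimum, $L_d=R_d=\tau>0$.

At that point, choose bases in which $D_1$ is diagonal and non-negative. Then $D_2^\dagger D_2=D_2D_2^\dagger=\tau-D_1^2$. So $D_2$ is normal and commutes with $D_1$, and both can be made diagonal. It follows that

$$D_i^\dagger D_j\,\phi_i^\dagger\phi_j=\tfrac12\tau\,{\rm diag}(r_0+\mathbf n_k\cdot\mathbf r),\qquad|f(z)|^2\propto\prod_k(1+\mathbf n_k\cdot\hat{\mathbf r}),\tag{4.13}$$

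with three unit vectors $\mathbf n_k$, where $z^\dagger z=1$ and $\hat{\mathbf r}=z^\dagger\boldsymbol\sigma z$.

By (4.9), $\sum_k\mathbf n_k=0$. The $\mathbf n_k$ thus form an equilateral triangle in a plane through the origin, with some unit normal $\boldsymbol\nu$. The part of $|f|^2$ that is odd in $\hat{\mathbf r}$ is proportional to $\prod_k(\mathbf n_k\cdot\hat{\mathbf r})$. On the unit sphere, it vanishes together with its gradient only at $\pm\boldsymbol\nu$.

**The quartic couplings.** Return to the original $D_i$, and suppose first that the potential is $V_\kappa$. The flow $G_d$ fixes the singular vectors of each $D_i$ and sends a singular value $\sigma$ to $\sigma(t)=(\sigma^{-2}-2t)^{-1/2}$.

By (4.9), ${\rm Tr}D_1^\dagger D_1={\rm Tr}D_2^\dagger D_2$ along this flow. Comparing poles in $t$ shows that $D_1$ and $D_2$ have the same singular values. These are non-zero, since by (4.13) $f$ has no pair of antipodal zeros.

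Write the polar decompositions as $D_i=\Theta_i\sum_\sigma\sigma\,\Pi_{i\sigma}$, with $\Theta_i$ unitary and $\Pi_{i\sigma}$ the spectral projectors of $D_i^\dagger D_i$ (no sum). Define

$$\Omega=\Theta_1^\dagger\Theta_2,\qquad c_{\sigma\sigma'}={\rm Tr}(\Pi_{1\sigma}\Omega\,\Pi_{2\sigma'}).$$

The condition ${\rm Tr}D_1^\dagger D_2=0$ becomes $\sum\sigma(t)\sigma'(t)c_{\sigma\sigma'}=0$. Products that belong to different unordered pairs are linearly independent, as their branch points and poles show. Hence $c_{\sigma\sigma'}=-c_{\sigma'\sigma}$, and

$${\rm Tr}(D_1^{-1}D_2)=\sum\frac{\sigma'}{\sigma}\,c_{\sigma\sigma'}=-\big[{\rm Tr}(D_2^{-1}D_1)\big]^*.\tag{4.14}$$

Together with $|\det D_1|=|\det D_2|$, this says that $|f(1,\epsilon)|^2$ and $|f(-\epsilon^*,1)|^2$ agree to first order in $\epsilon$. These two points are antipodal. So the odd part of $|f|^2$ vanishes with its gradient on the 3-axis, which must therefore be $\pm\boldsymbol\nu$.

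Now let $\Lambda$ be general. If its three eigenvalues were distinct, the fields $T_1$, $N_\Lambda$ and $\Lambda^2\cdot\partial_\Lambda$ would move them freely at fixed Yukawa couplings. Since $X$ is closed, we could merge the middle eigenvalue with either of the others. After shifts, we would obtain two potentials of the form (4.11) with orthogonal axes. Both axes would have to be $\pm\boldsymbol\nu$, which is impossible.

Thus $\Lambda$ is axially symmetric about $\boldsymbol\nu$. Taking $\boldsymbol\nu$ as the 3-axis gives the first line of (4.2).

We may moreover replace the potential by some $V_\kappa$ without changing $D$ or $U$. If $\Lambda\not\propto\mathbb 1$, shifts suffice. If $\Lambda\propto\mathbb 1$, note that at the minimum (4.13) the box in (4.6) changes $\Lambda$ by a multiple of $\sum_k\mathbf n_k\mathbf n_k^{\sf T}\not\propto\mathbb 1$. By continuity, it is also anisotropic at some point of the trajectory of $\hat F$. We flow to that point, apply the box and flow back. This works for $U\neq0$ too, since $F_d$ acts linearly on $U$. From now on, the potential is $V_\kappa$.

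**The Yukawa matrices.** The zeros of $f$ are equally spaced on the equator, so $f=z_1^3\det D_1+z_2^3\det D_2$. Hence (4.14) vanishes all along $G_d$. The functions $\sigma'(t)/\sigma(t)$ with $\sigma\ne\sigma'$ are linearly independent, and $c_{\sigma\sigma}=0$ by antisymmetry. Therefore all $c_{\sigma\sigma'}$ vanish.

In particular ${\rm Tr}\,\Omega=0$. A traceless unitary $3\times3$ matrix has eigenvalues proportional to $1,\omega,\omega^2$, so $\Omega^3\propto\mathbb 1$. If all singular values coincide, we choose any basis in which $\Omega$ is a cyclic shift up to a phase.

Otherwise $D_1^\dagger D_1$ has a non-degenerate unit eigenvector $\xi$. It obeys $\xi^\dagger\Omega\xi=0$, so $\xi,\Omega\xi,\Omega^2\xi$ form an orthonormal basis. Any non-degenerate eigenvector $\eta$ of $D_2^\dagger D_2$ satisfies

$$(\xi^\dagger\Omega\eta)(\eta^\dagger\xi)=0,\qquad\eta^\dagger\Omega\eta=0 .$$

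The first equation sets one component of $\eta$ to zero, and the second then removes another. So $\eta$ is a basis vector, up to a phase. Exchanging the roles of $D_1$ and $D_2$ gives the same for every non-degenerate eigenvector of $D_1^\dagger D_1$. Thus $D_1^\dagger D_1$ and $D_2^\dagger D_2$ are both diagonal.

After choosing the left-handed basis and the phase of $\phi_2$, we have $D_1e_k=x_ke_k$ and $D_2e_k=x'_ke_{k+1}$. The $x'_k$ are a permutation of the $x_k$. The flow $F_d$ preserves this form, with

$$\delta\ln x_k=3x_k^2+x_{k-1}'^2+2x_k'^2,\qquad\delta\ln x'_k=3x_k'^2+x_{k+1}^2+2x_k^2 .\tag{4.15}$$

Suppose that the $x_k$ are distinct and that the permutation is even, $x'_k=x_{k+s}$. This equality must persist under (4.15), so

$$x_{k+1}^2+2x_k^2=x_{k+2s-1}^2+2x_{k+2s}^2 .$$

For each of $s=0,1,2$, this equates two of the $x_k$, a contradiction. If two $x_k$ coincide, the permutation can be chosen odd anyway. After a cyclic relabelling, we obtain $x'_k=x_{-k}$, as in (4.2).

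The same reasoning applies to the pair $(U_2,U_1)$. It gives the same form, up to an overall phase of $U_1$, but so far in its own left-handed basis.

### 4.3 Alignment of the Up and Down Sectors

The fields $F,Z,G$ commute with quark basis changes, with CP, and with the Higgs transformations that preserve $V_\kappa$. Their finite flows therefore leave the symmetries of a point unchanged. The families (A) and (B) are characterised by the symmetries described around (4.4). So it suffices to establish (4.2) and (4.3) at any point reached by short flows.

**The degenerate case.** Suppose that short flows never lift the threefold degeneracy of the singular values in either sector. We may take $D_1=U_2=\mathbb 1$, with $D_2$ and $U_1$ unitary and traceless. The field $Z_u$ gives

$$\delta(D_1^\dagger D_1)=2+U_1^\dagger D_2+D_2^\dagger U_1,$$

which must be proportional to $\mathbb 1$. So the unitary matrix $U_1^\dagger D_2$ has at most two distinct eigenvalues, and $U_1^\dagger D_2=c+c'\xi\xi^\dagger$ for some unit vector $\xi$.

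If $c'\neq0$, then ${\rm Tr}D_2=0$ gives $\xi^\dagger U_1\xi=0$. If $c'=0$, we may choose $\xi$ with this property. In the basis $e_k\propto U_1^k\xi$, both $U_1$ and $D_2$ are cyclic shifts up to phases, and $w_1=w_2=c$. This is case (A).

**Reduction to generic moduli.** Otherwise, assume for definiteness that the $x_k$ are not all equal. By (4.15), $\delta\ln x_k=3x_k^2+x_{1-k}^2+2x_{-k}^2$, which separates any two that coincide. A short flow along $G_d$ then ensures that

$$L_d={\rm diag}(x_0^2+x_1^2,\ x_0^2+x_1^2,\ 2x_2^2)\not\propto\mathbb 1 .\tag{4.16}$$

Next, $F_d$ lifts any threefold degeneracy of the $y_k$, and we repeat these steps in the up sector. All these conditions are open. We may thus assume that the $x_k$ are distinct, the $y_k$ are distinct, and $L_u\not\propto\mathbb 1$.

**The left-handed bases.** Let $q$ be the non-degenerate eigenvector of $L_u$. By the analogue of (4.16), it is the vector $e_2$ of the up-sector basis. Differentiating (4.9) along $F_u$ gives $q^\dagger D_jD_i^\dagger q\propto\delta_{ij}$. In the down-sector basis this reads

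$$(x_0^2-x_1^2)(|q_0|^2-|q_1|^2)=0,\qquad x_0^2\,q_1^*q_0+x_1x_2\,(q_2^*q_1+q_0^*q_2)=0 .$$

These equations hold along $G_d$, which fixes $q$ and changes $x_0^2/(x_1x_2)$. Hence $q_0=q_1=0$, and the two bases share the vector $e_2$.

Now follow $G_u$ to $t\to-\infty$ and rescale. This replaces each $U_i$ by its unitary polar factor $\Theta_i^u$, without changing $D_i$. The matrix $\Omega_u=\Theta_1^u\Theta_2^{u\dagger}$ shifts the up-sector basis cyclically. From this limit point, $Z_u$ generates, up to a rescaling,

$$D_1(t)=D_1+t\,\Omega_u^\dagger D_2,\qquad D_2(t)=D_2+t\,\Omega_uD_1 .$$

Along this curve, $D_1^\dagger D_1-D_2^\dagger D_2$ is only multiplied by $1-t^2$. Its eigenvalues at $t=0$ are $0$ and $\pm(x_1^2-x_2^2)$, which are distinct. So the right-handed basis of Section 4.2 does not move.

It follows that $D_1(t)^\dagger D_2(t)$ raises $k$ by one unit for all small $t$. So does its coefficient of $t^2$, which is $D_2^\dagger\Omega_u^2D_1$. Then $\Omega_u^2$ raises $k$ by two units, and $\Omega_u\propto\Omega_u^4$ raises it by one.

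The two left-handed bases thus share one vector and are both shifted by $\Omega_u$. They coincide up to phases, which proves (4.2).

**The phases.** The field $Z_u$ gives

$$\delta\big(|(D_1)_{kk}|^2-|(D_2)_{1-k,-k}|^2\big)=2\,{\rm Re}\,(w_k-w_{-k}).$$

This must vanish, since $D_1$ and $D_2$ keep equal and non-degenerate singular values. As $|w_1|=|w_2|$, we find $\cos\theta_1=\cos\theta_2$. If $\theta_1=\theta_2$, we are in case (A).

Otherwise $\theta_1+\theta_2=0$ holds at all nearby $\mathbb Z_3$-symmetric points of $X$, and $\beta^{(2)}$ must preserve this equation. Multiply the two-loop $\beta$-function of a matrix entry by the conjugate of that entry. The result is a rephasing-invariant polynomial with real coefficients, of degree at most six in the Yukawa couplings. It is therefore at most linear in the $w_k$ and $w_k^*$, and

$$\beta^{(2)}_{\theta_1+\theta_2}=b_0\sin\theta_0+b_1\sin\theta_1+b_2\sin\theta_2,$$

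with phase-independent coefficients $b_k$. At $\theta_2=-\theta_1$ the last two terms cancel, because family (B) is stable.

It remains to find $b_0$. Terms containing a self-energy do not contribute to it. The one-loop self-energies are diagonal sums of squared moduli, and the two-loop scalar self-energy is diagonal and real.

In the $Y^5$ terms of (4.8), the external scalar is attached to the middle factor. A contribution to $\beta_{D_i}$ that contains $U$ must therefore have the order $UU^\dagger DD^\dagger D$. Hypercharge forbids contracting the first factor with the fourth. This leaves $-2Y^cY^{\dagger b}Y^aY^{\dagger b}Y^c$, which is the one-loop vertex structure applied twice. From (4.6), it gives

$$\delta D_i=-2\,U_jU_l^\dagger D_iD_l^\dagger D_j,\qquad\delta U_i=-2\,D_jD_l^\dagger U_iU_l^\dagger U_j .$$

Keeping only the terms that contain $w_{k\pm1}$, we find

$$\begin{aligned}\delta\ln(D_1)_{kk}&=-2w_{k-1}^*,&\delta\ln(D_2)_{k+1,k}&=-2w_{k+1},\\ \delta\ln(U_2)_{kk}&=-2w_{k-1},&\delta\ln(U_1)_{k+1,k}&=-2w_{k+1}^* .\end{aligned}$$

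These add up to $\delta\ln w_k=-4(w_{k-1}+w_{k+1})$. Consequently,

$$\beta^{(2)}_{\theta_1+\theta_2}=-8\,|w_0|\sin\theta_0\qquad\text{at }\theta_2=-\theta_1 .\tag{4.17}$$

Stability requires $\sin\theta_0=0$, which is case (B). This completes the proof of (II).

### 4.4 Flavour and the Gauge Hierarchy Problem

Statement (II) shows that the generic potential obeying (1.1), for which $\Lambda$ has three distinct eigenvalues, has no stable extension to three generations of massive quarks. No choice of Yukawa textures avoids this.

In the two surviving families, tree-level flavour-changing neutral couplings are unavoidable. If $D_1$ and $D_2$ could be diagonalised together, $D_1^\dagger D_1$ would commute with $D_1^\dagger D_2$. In (4.2) this forces $x_0=x_1=x_2$. The masses would then be proportional to $|v_1+\omega^kv_2|$, where $v_{1,2}$ are the vacuum expectation values. Since $\sum_k\omega^k(v_1+\omega^kv_2)=0$, they would obey $m_b\le m_s+m_d$, contrary to observation.

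Yukawa couplings also cannot create scalar relations beyond those of (I). Let $X$ be any relation among all scalar and Yukawa parameters that is stable through two loops. In $\beta^{(1)}$, the coefficient of $g^2$ minus three times that of $g'^2$ does not act on the potential. By (4.7), it equals $2N_U-N_D+9N_E$, where $N_{U,D,E}$ rescale the Yukawa matrices. The coefficient of $g_s^2$ is $-8(N_U+N_D)$.

Hence $4N_U+N_D+9N_E$ is tangent. Its flow takes all Yukawa couplings to zero at fixed potential. The potentials that occur in $X$ are thus exactly those of its slice with vanishing Yukawa couplings, to which (I) applies.

This has a direct bearing on the gauge hierarchy problem. The doublet mass matrix has eigenvalues $M_0\pm|\mathbf M|$, so a hierarchy requires $|\mathbf M|\simeq|M_0|\ne0$. But $N_0$ and $N_M$ are tangent to every stable scalar relation. A relation that admits a hierarchical potential therefore also admits every other value of $|\mathbf M|/|M_0|$, with the same quartic couplings. The failure noted in [8] for the CP2 and CP3 models is thus general: no stable relation of the 2HDM, in the sense of Section 2.1, enforces a hierarchy between the doublets.

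## 5 Conclusions

Spurion arguments show that certain parameter relations are RG stable. For the 2HDM potential, we have shown that they account for all such relations. Stability through two loops is equivalent to stability at all orders, and every stable relation is built from the subspaces of Table 1. The second loop is needed only to remove the accidental invariants formed from (3.6).

With three generations of massive quarks, the stability of (1.1) itself forces a symmetry of the quartic and quark couplings. These must take the form (4.2), with one of the two phase conditions (4.3).

Our results concern relations that do not involve the gauge couplings and that keep the same form at each loop order. Supersymmetric $D$-term relations and reductions of couplings [21] lie outside this class. We have not classified the relative orientation of the lepton and quark sectors, nor fitted the two families to data. It would be interesting to apply the same method to models with three doublets [10], and to find how many loops are needed there to decide stability.
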